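\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\def\res{\upharpoonright}
\def\name{\mathring}
\def\bb{\mathbb}
\def\cal{\mathcal}
\def\cont{\mathfrak{c}}
\def\dom{\mathsf{dom}}
\def\rng{\mathsf{range}}
\def\add{\mathsf{add}}
\def\cl{\mathsf{cl}}
\def\Fn{\mathsf{Fn}}

\begin{document}

\title{Null ideals of total measures are supersaturated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the null ideal of every total probability measure is supersaturated. This solves a problem of Fremlin. We also show that ideals with Cohen quotients are supersaturated, that supersaturation of an $\omega_1$-saturated ideal depends only on its additivity, and that $\sigma$-finite-cc forcings preserve supersaturation. These results answer three questions of Kumar and Raghavan.
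\end{abstract}

\maketitle

\section{Introduction}

This paper is about the possibility of meeting a large family of positive sets with a countable set. Throughout, ideals are proper $\sigma$-ideals containing all singletons. A total measure on $X$ is a countably additive probability measure on $\cal{P}(X)$ that vanishes on singletons, and its additivity is that of its null ideal. The following notion is due to Kumar and Raghavan \cite{KR1, KR2}.

\begin{defn}
\label{d11}
An ideal $\cal{I}$ is supersaturated iff $\add(\cal{I}) > \omega_1$ and, given fewer than $\add(\cal{I})$ sets in $\cal{I}^+$, some countable set meets all of them.
\end{defn}

The clause $\add(\cal{I}) > \omega_1$ only excludes a trivial case. It ensures that supersaturated ideals are $\omega_1$-saturated, and by Ulam's theorem it holds for every $\omega_1$-saturated ideal. The motivating problem is Problem EG(h) of \cite{Frem}, which is also Question 1.2 of \cite{KR2}.

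\begin{ques}[Fremlin]
\label{q12}
Let $m$ be a normal measure witnessing that $\kappa$ is real valued measurable. Is the null ideal of $m$ supersaturated?
\end{ques}

The earlier results concern particular forcing extensions. In \cite{KR1}, a positive answer was obtained for the measures that arise from a normal ultrafilter by adding random reals. In \cite{KR2}, measure algebras and $\sigma$-linked forcings were shown to preserve the supersaturation of normal ideals. This does not settle Question \ref{q12}, since a real valued measurable cardinal need not come from adding random reals over a measurable one \cite{GS2}. The main theorem of \cite{KR2} gives two models with an $\omega_1$-saturated ideal on a cardinal $\leq \cont$. In one, every $\omega_1$-saturated ideal is supersaturated. In the other, no cardinal $\leq \cont$ carries a supersaturated ideal.

Our main result is that for measures there is no independence. The answer to Question \ref{q12} is yes in ZFC. Normality is not needed, the underlying set is arbitrary, and the countable set can be chosen to compute the measures.

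\begin{thm}
\label{t13}
Let $\nu$ be a total measure on $X$ with additivity $\kappa$. Suppose $\cal{F} \subseteq \cal{P}(X)$ and $|\cal{F}| < \kappa$. Then there is a sequence $\langle x_k : k < \omega \rangle$ in $X$ such that for every $A \in \cal{F}$,
$$\lim_{n \to \infty} \frac{|\{k < n : x_k \in A\}|}{n} = \nu(A).$$
In particular, the null ideal of $\nu$ is supersaturated.
\end{thm}

The next theorem gives positive answers to the three questions at the end of \cite{KR2}, in the order in which they are listed there.

\begin{thm}
\label{t14}
The following hold.
\begin{itemize}
\item[(1)] If some ideal of additivity $\kappa$ is supersaturated, then so is every $\omega_1$-saturated ideal of additivity $\kappa$.
\item[(2)] If $\cal{J}$ is an ideal on $X$ and $\cal{P}(X)/\cal{J}$ is isomorphic to a complete subalgebra of a Cohen algebra, then $\cal{J}$ is supersaturated.
\item[(3)] In every $\sigma$-finite-cc forcing extension, every supersaturated ideal of the ground model generates a supersaturated ideal.
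\end{itemize}
\end{thm}

Question (1) of \cite{KR2} asked for Clause (1) in the case of two normal ideals on $\kappa$ with isomorphic quotients. Clause (1) shows that, at each additivity, the ``all or none'' behaviour of the two models of \cite{KR2} is the only possible one. By Theorem \ref{t13}, the alternative ``all'' holds at every real valued measurable cardinal.

Clauses (1) and (3) are proved in Sections \ref{s2} and \ref{s3}. Section \ref{s4} contains the main new tool, a selection theorem for ideals that satisfy Fubini's theorem. We apply it to measure in Section \ref{s5} and to category in Section \ref{s6}. Section \ref{s7} has two further results about ideals of additivity $\cont$. \\

\textbf{Notation}: For an ideal $\cal{I}$ on $X$, the members of $\cal{I}$ are called null and those of $\cal{I}^+ = \cal{P}(X) \setminus \cal{I}$ positive. ``Almost all'' means all outside a null set. The additivity $\add(\cal{I})$ is the largest $\kappa$ for which $\cal{I}$ is $\kappa$-complete. The letter $\kappa$ always denotes a regular cardinal $> \omega_1$. The sections of $W \subseteq X \times Y$ are $W_x = \{y : (x, y) \in W\}$ and $W^y = \{x : (x, y) \in W\}$. For ideals $\cal{I}$ on $X$ and $\cal{J}$ on $Y$, put
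$$\cal{I} \ltimes \cal{J} = \{W \subseteq X \times Y : \{x : W_x \in \cal{J}^+\} \in \cal{I}\}.$$
The product of $\sigma$-algebras $\cal{E}$ and $\Sigma$ is $\cal{E} \otimes \Sigma$. For a function $f$, we write $\hat{f}(\alpha) = (\alpha, f(\alpha))$. $\Fn(R)$ is the set of finite partial maps from $R$ to $2$. For infinite $\lambda$, the Cohen algebra $\bb{C}_{\lambda}$ is the algebra of Baire subsets of $2^{\lambda}$ modulo meager sets, and we view $\Fn(\lambda)$ as a dense subset of it.

\section{Supersaturation depends only on the additivity}
\label{s2}

Suppose $\cal{J}$ is an $\omega_1$-saturated ideal on $X$ with $\add(\cal{J}) = \kappa$. Then there are $X_0 \in \cal{J}^+$ and a map $\rho : X_0 \to \kappa$ whose fibers are null. The family $\{E \subseteq \kappa : \rho^{-1}[E] \in \cal{J}\}$ is an $\omega_1$-saturated $\kappa$-complete ideal on $\kappa$. We call it the projection of $\cal{J}$ along $\rho$. The next lemma is standard (see \cite[\S 541]{MT}).

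\begin{lem}
\label{l21}
Let $\cal{I}$ be an $\omega_1$-saturated $\kappa$-complete ideal on $X$.
\begin{itemize}
\item[(1)] If $|S| < \kappa$ and $a_x \subseteq S$ is countable for each $x \in X$, then there is a countable $a \subseteq S$ such that $a_x \subseteq a$ for almost all $x$.
\item[(2)] If $\cal{J}$ is also an $\omega_1$-saturated $\kappa$-complete ideal, then so is $\cal{I} \ltimes \cal{J}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $a_x = \{h_n(x) : n < \omega\}$ where $h_n : X \to S$. Each $h_n$ has countably many positive fibers, and its other fibers have null union. So we can take $a = \{s \in S : (\exists n)(h_n^{-1}[\{s\}] \in \cal{I}^+)\}$.

(2) Completeness is clear. If $\langle W(\xi) : \xi < \omega_1 \rangle$ is a disjoint sequence, then each $a_x = \{\xi : W(\xi)_x \in \cal{J}^+\}$ is countable. Take $a$ as in (1). Then $W(\xi) \in \cal{I} \ltimes \cal{J}$ for every $\xi \notin a$.
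\end{proof}

\begin{defn}
\label{d22}
$(\star)_{\kappa}$ is the following statement. Whenever $\theta < \kappa$ and $\langle Z_{\alpha} : \alpha < \kappa \rangle$ is a sequence of subsets of $\theta$, there are $\alpha < \kappa$ and a countable $a \subseteq \alpha$ such that $Z_{\alpha} \subseteq \bigcup_{\beta \in a} Z_{\beta}$.
\end{defn}

Theorem \ref{t14}(1) is immediate from the following.

\begin{thm}
\label{t23}
\leavevmode
\begin{itemize}
\item[(1)] If there is a supersaturated ideal of additivity $\kappa$, then $(\star)_{\kappa}$ holds.
\item[(2)] Assume $(\star)_{\kappa}$ and let $\cal{J}$ be an $\omega_1$-saturated $\kappa$-complete ideal on $X$. If $\theta < \kappa$ and $\{A_i : i < \theta\} \subseteq \cal{J}^+$, then some countable set meets every $A_i$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $\cal{J}$ be such an ideal and fix $\rho : X_0 \to \kappa$ as above. Given $\langle Z_{\alpha} : \alpha < \kappa \rangle$, put $A_i = \{x \in X_0 : i \in Z_{\rho(x)}\}$ and $T = \{i < \theta : A_i \in \cal{J}^+\}$. Let $N \subseteq X_0$ be a countable set that meets $A_i$ for each $i \in T$, and put $a = \rho[N]$. Choose $x \in X_0 \setminus \bigcup_{i \notin T} A_i$ with $\rho(x) > \sup(a)$. Then $Z_{\rho(x)} \subseteq T \subseteq \bigcup_{\beta \in a} Z_{\beta}$.

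(2) Suppose no countable set meets every $A_i$. For $x \in X$, put $Z_x = \{i < \theta : x \in A_i\}$. For countable $N \subseteq X$, put
$$\cl(N) = \Big\{x \in X : Z_x \subseteq \bigcup_{y \in N} Z_y\Big\}.$$
There is a countable $N_{\star}$ such that $\cl(N) \setminus \cl(N_{\star}) \in \cal{J}$ for all countable $N$. Otherwise, as $\cl$ is monotone, we could build an increasing sequence $\langle N_{\xi} : \xi < \omega_1 \rangle$ of countable sets for which the disjoint sets $\cl(N_{\xi + 1}) \setminus \cl(N_{\xi})$ are all positive.

Fix $i$ with $A_i \cap N_{\star} = \emptyset$. Then $A_i \cap \cl(N_{\star}) = \emptyset$. Hence $A_i \cap \cl(N)$ is null for every countable $N$. It follows that for every $Y \in [X]^{< \kappa}$, the set
$$B_Y = A_i \cap \bigcup \{\cl(N) : N \subseteq Y \text{ is countable}\}$$
is null. Indeed, choose a witness $N \subseteq Y$ for each point of $B_Y$. By Lemma \ref{l21}(1), one countable $N$ works for almost all of these points.

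We can therefore recursively pick $x_{\alpha} \in A_i \setminus B_{\{x_{\beta} : \beta < \alpha\}}$ for $\alpha < \kappa$. The sequence $\langle Z_{x_{\alpha}} : \alpha < \kappa \rangle$ contradicts $(\star)_{\kappa}$.
\end{proof}

\section{$\sigma$-finite-cc forcings preserve supersaturation}
\label{s3}

Recall that $\bb{P}$ is $\sigma$-finite-cc iff $\bb{P} = \bigcup_{n < \omega} P_n$ where no $P_n$ contains an infinite antichain of $\bb{P}$. This class includes the $\sigma$-bounded-cc forcings and the Boolean algebras with a strictly positive finitely additive measure. The proof below starts like the one for $\sigma$-linked forcings in \cite[Theorem 2.7]{KR2}. We then replace points by finite sequences, which Theorem \ref{t23} allows us to do. Finite powers of saturated ideals were used in connection with related chain conditions in \cite{TZ}.

\begin{proof}[Proof of Theorem \ref{t14}(3)]
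Let $\cal{I}$ be a supersaturated ideal on $X$ with $\add(\cal{I}) = \kappa$. Let $\bb{P} = \bigcup_n P_n$ be as above, and let $\cal{J}$ be the ideal that $\cal{I}$ generates in $V^{\bb{P}}$. Since $\bb{P}$ is ccc, $\add(\cal{J}) = \kappa$. Suppose $\theta < \kappa$ and some condition forces that $\name{A}_i \in \cal{J}^+$ for all $i < \theta$. Working below this condition, we may assume that it is trivial.

For $q \in \bb{P}$, $i < \theta$ and $n < \omega$, define
\begin{align*}
B(q, i, n) &= \{x \in X : (\exists r \in P_n)(r \leq q \text{ and } r \Vdash x \in \name{A}_i)\}, \\
Q_{i, n} &= \{q \in \bb{P} : B(q, i, n) \in \cal{I}^+\}, \\
H_{i, n} &= \{s \in X^{< \omega} : \text{no } q \in Q_{i, n} \text{ forces } \rng(s) \cap \name{A}_i = \emptyset\}.
\end{align*}
Since $q \Vdash \name{A}_i \subseteq \bigcup_n B(q, i, n)$, we have $\bb{P} = \bigcup_n Q_{i, n}$ for each $i$. Put $\cal{I}^1 = \cal{I}$ and $\cal{I}^{k+1} = \cal{I} \ltimes \cal{I}^k$.

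\begin{claim}
\label{c31}
For all $i < \theta$ and $n < \omega$, there is $k \geq 1$ with $H_{i, n} \cap X^k \notin \cal{I}^k$.
\end{claim}

\begin{proof}
Suppose this fails for $H = H_{i, n}$. Call $s \in X^{< \omega}$ good iff $s \notin H$ and $\{t \in X^k : s^{\frown} t \in H\} \in \cal{I}^k$ for every $k \geq 1$. As $H$ is closed under extensions, the empty sequence is not in $H$, and so it is good. If $s$ is good, then $s^{\frown} \langle x \rangle$ is good for almost all $x$.

Given a good $s = \langle x_j : j < l \rangle$, choose $q_l \in Q_{i, n}$ forcing $\rng(s) \cap \name{A}_i = \emptyset$. Choose $x_l \in B(q_l, i, n)$ such that $s^{\frown} \langle x_l \rangle$ is good, and then $r_l \leq q_l$ in $P_n$ forcing $x_l \in \name{A}_i$. For $j < l$, the conditions $r_j$ and $r_l$ disagree on whether $x_j \in \name{A}_i$. So $\{r_l : l < \omega\}$ is an infinite antichain in $P_n$, which is impossible.
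\end{proof}

By Lemma \ref{l21}(2), each $\cal{I}^k$ is $\omega_1$-saturated and $\kappa$-complete. Apply Theorem \ref{t23} to each $\cal{I}^k$ and the $\cal{I}^k$-positive sets of the form $H_{i, n} \cap X^k$. By the claim, this gives a countable $N \subseteq X$ such that $N^{< \omega}$ meets every $H_{i, n}$. So no member of $Q_{i, n}$ forces $N \cap \name{A}_i = \emptyset$. As $\bb{P} = \bigcup_n Q_{i, n}$, it is forced that $N$ meets every $\name{A}_i$.
\end{proof}

The positive half of the main theorem of \cite{KR2} was obtained by adding $\kappa$ Cohen reals to a model of CH in which $\kappa$ is the least measurable cardinal. It can now be extended as follows.

\begin{cor}
\label{c32}
The statement ``every $\omega_1$-saturated ideal is supersaturated'' is preserved by all $\sigma$-finite-cc forcings. It holds in every $\sigma$-finite-cc extension of a model of CH.
\end{cor}

\begin{proof}
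Assume the statement in $V$. Suppose $p$ forces that $\name{\cal{J}}$ is an $\omega_1$-saturated ideal of additivity $\kappa$ and that $\name{\cal{K}}$ is a projection of it. In $V$, $\cal{I} = \{E \subseteq \kappa : p \Vdash E \in \name{\cal{K}}\}$ is a $\kappa$-complete ideal on $\kappa$. Given disjoint sets $E_{\xi} \subseteq \kappa$ for $\xi < \omega_1$, the ccc yields $\eta < \omega_1$ such that $p \Vdash E_{\xi} \in \name{\cal{K}}$ for all $\xi > \eta$. So $\cal{I}$ is $\omega_1$-saturated and hence supersaturated. By Clauses (3) and (1) of Theorem \ref{t14}, $p$ forces that $\name{\cal{J}}$ is supersaturated.

Under CH, the additivity $\kappa$ of an $\omega_1$-saturated ideal exceeds $\cont$. So $\kappa$ is measurable by Tarski's theorem \cite[\S 541]{MT}, and $(\star)_{\kappa}$ holds by the pigeonhole principle. Thus CH implies the statement.
\end{proof}

By \cite[Theorem 4.3]{KR2}, ``$\sigma$-finite-cc'' cannot be weakened to ``ccc'' here.

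\section{A selection theorem}
\label{s4}

In this section, $\cal{I}$ is an $\omega_1$-saturated $\kappa$-complete ideal on $\kappa$. A $\sigma$-algebra is \emph{small} iff it is generated by fewer than $\kappa$ sets. A function $g$ with domain $\kappa$ \emph{avoids} a set $B$ iff $g^{-1}[B] \in \cal{I}$.

\begin{defn}
\label{d41}
$\cal{I}$ has the selection property iff the following holds. Suppose $\cal{J}$ is a $\kappa$-complete ideal on a set $X$, $\Lambda$ is a small $\sigma$-algebra on $\kappa \times X$, and $X_{\alpha} \in \cal{J}^+$ for $\alpha < \kappa$. Then there is $f \in \prod_{\alpha < \kappa} X_{\alpha}$ such that $\hat{f}$ avoids every member of $\Lambda \cap (\cal{I} \ltimes \cal{J})$.
\end{defn}

If $|\Lambda| \leq \kappa$, then such an $f$ can be found by diagonalization. The difficulty is that even a countably generated $\Lambda$ may have $\cont > \kappa$ members. We overcome it for the following class of ideals.

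\begin{defn}
\label{d42}
$\cal{I}$ is a Fubini ideal iff the following hold.
\begin{itemize}
\item[(F1)] For every $\sigma$-algebra $\Sigma$ on a set $X$ and every $W \in \cal{P}(\kappa) \otimes \Sigma$, we have $\{x \in X : W^x \in \cal{I}\} \in \Sigma$.
\item[(F2)] For every $W \in \cal{P}(\kappa) \otimes \cal{P}(\kappa)$, almost all sections $W_{\alpha}$ are null iff almost all sections $W^{\alpha}$ are null.
\end{itemize}
\end{defn}

\begin{thm}
\label{t43}
Every Fubini ideal has the selection property.
\end{thm}

We first check that the theorem applies to measure and to category.

\begin{lem}
\label{l44}
$\cal{I}$ is a Fubini ideal in each of the following cases.
\begin{itemize}
\item[(a)] $\cal{I}$ is the null ideal of a total measure on $\kappa$.
\item[(b)] $\cal{I}$ is the kernel of a $\sigma$-homomorphism $\phi : \cal{P}(\kappa) \to \bb{C}_{\lambda}$.
\end{itemize}
\end{lem}

\begin{proof}
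Case (a) is Fubini's theorem. For (b), let $W \in \cal{P}(\kappa) \otimes \Sigma$. There are a map $e : \kappa \to 2^{\omega}$, a $\Sigma$-measurable $e' : X \to 2^{\omega}$ and a Borel $U \subseteq 2^{\omega} \times 2^{\omega}$ such that $W = (e \times e')^{-1}[U]$. The elements $\phi(\{\alpha : e(\alpha)(n) = 1\})$, for $n < \omega$, have a common countably infinite support, which we identify with $\omega$. Choosing Borel representatives for them, we get a Borel map $h : 2^{\omega} \to 2^{\omega}$ such that $h^{-1}[B]$ represents $\phi(e^{-1}[B])$ for every Borel $B$. So $e^{-1}[B] \in \cal{I}$ iff $h^{-1}[B]$ is meager.

The set $M = \{y \in 2^{\omega} : h^{-1}[U^y] \text{ is meager}\}$ is Borel by \cite[16.1]{Kec}, and $W^x \in \cal{I}$ iff $e'(x) \in M$. This proves (F1). For (F2), we can take $e' = e$. Then almost all $W^{\alpha}$ are null iff $h^{-1}[M]$ is comeager. By the Kuratowski--Ulam theorem \cite[8.41]{Kec}, this holds iff $(h \times h)^{-1}[U]$ is meager. The same argument applies to the sections $W_{\alpha}$.
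\end{proof}

The next two lemmas use familiar arguments. For measures, they are close to Kunen's inequality for repeated integrals \cite[543C]{MT}.

\begin{lem}
\label{l45}
Suppose $\Sigma$ is a small $\sigma$-algebra on $X$ and $B_{\alpha} \in \Sigma$ for $\alpha < \kappa$. Then there is $C \subseteq \kappa$ with $\kappa \setminus C \in \cal{I}$ such that $\{(\alpha, x) : \alpha \in C, \ x \in B_{\alpha}\} \in \cal{P}(\kappa) \otimes \Sigma$.
\end{lem}

\begin{proof}
Each $B_{\alpha}$ is obtained from countably many generators of $\Sigma$. By Lemma \ref{l21}(1), one countable set of generators suffices for almost all $\alpha$. So there are a $\Sigma$-measurable $e : X \to 2^{\omega}$ and Borel sets $B'_{\alpha}$ with $B_{\alpha} = e^{-1}[B'_{\alpha}]$ for almost all $\alpha$. Since $\omega_1 < \kappa$, the same lemma gives $\xi < \omega_1$ and a set $C$ with null complement such that for $\alpha \in C$, this equality holds and $B'_{\alpha}$ is $\mathbf{\Sigma}^0_{\xi}$. Let $U \subseteq 2^{\omega} \times 2^{\omega}$ be a universal $\mathbf{\Sigma}^0_{\xi}$ set and choose $c : \kappa \to 2^{\omega}$ with $B'_{\alpha} = U_{c(\alpha)}$ for $\alpha \in C$. The set in question is $(C \times X) \cap (c \times e)^{-1}[U]$.
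\end{proof}

Given a $\sigma$-algebra $\Sigma$ on $X$, say that $Y \subseteq X$ \emph{supports} $g : \kappa \to X$ iff $g$ avoids every member of $\Sigma$ that is disjoint from $Y$. The set $Y$ need not belong to $\Sigma$.

\begin{lem}
\label{l46}
Suppose $\cal{I}$ is a Fubini ideal and $\Sigma$ is a small $\sigma$-algebra on $X$. Then every $g : \kappa \to X$ is supported by $g[\gamma] = \{g(\xi) : \xi < \gamma\}$ for some $\gamma < \kappa$.
\end{lem}

\begin{proof}
If not, choose for each $\gamma < \kappa$ a set $B_{\gamma} \in \Sigma$ that is disjoint from $g[\gamma]$ and is not avoided by $g$. Let $C$ be as in Lemma \ref{l45}. Then
$$W = \{(\gamma, \xi) : \gamma \in C, \ g(\xi) \in B_{\gamma}\} \in \cal{P}(\kappa) \otimes \cal{P}(\kappa).$$
Each $W^{\xi}$ is contained in $\xi + 1$ and so is null. But $W_{\gamma}$ is positive for every $\gamma \in C$. This contradicts (F2).
\end{proof}

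The following lemma is the key step. Once a support of size $< \kappa$ is fixed, there are fewer than $\kappa$ sets that need to be avoided.

\begin{lem}
\label{l47}
Suppose $\cal{I}$ is a Fubini ideal, $\Sigma$ is a small $\sigma$-algebra on $X$, and $\cal{N} \subseteq \Sigma$. For every $Y \in [X]^{< \kappa}$, there is $\cal{N}(Y) \in [\cal{N}]^{< \kappa}$ with the following property. If $g : \kappa \to X$ is supported by $Y$ and avoids every member of $\cal{N}(Y)$, then $g$ avoids every member of $\cal{N}$.
\end{lem}

\begin{proof}
Suppose this fails for $Y$. Then we can recursively choose $g_{\beta} : \kappa \to X$ and $N_{\beta} \in \cal{N}$, for $\beta < \kappa$, such that
\begin{itemize}
\item[(a)] $Y$ supports $g_{\beta}$,
\item[(b)] $g_{\beta}$ avoids $N_{\alpha}$ for every $\alpha < \beta$, and
\item[(c)] $g_{\beta}$ does not avoid $N_{\beta}$.
\end{itemize}
By Lemma \ref{l45}, fix $C \subseteq \kappa$ with null complement and a countably generated $\sigma$-algebra $\cal{E}$ on $\kappa$ such that
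$$W = \{(\alpha, x) : \alpha \in C, \ x \in N_{\alpha}\} \in \cal{E} \otimes \Sigma.$$
By (F1), the set $D = \{x \in X : W^x \in \cal{I}^+\}$ belongs to $\Sigma$. Apply Lemma \ref{l46} to $\cal{E}$ and the identity map on $\kappa$. This gives $\gamma < \kappa$ such that every member of $\cal{E}$ disjoint from $\gamma$ is null.

\begin{claim}
\label{c48}
For every $\beta \in [\gamma, \kappa)$, $g_{\beta}$ avoids $D$.
\end{claim}

\begin{proof}
Put $U = \{(\alpha, \xi) : (\alpha, g_{\beta}(\xi)) \in W\} \in \cal{E} \otimes \cal{P}(\kappa)$ and
$$E = \{\alpha : U_{\alpha} \in \cal{I}^+\} = \{\alpha \in C : g_{\beta} \text{ does not avoid } N_{\alpha}\}.$$
By (F1) applied to the transpose of $U$, we have $E \in \cal{E}$. By (b), $E \cap \gamma = \emptyset$. Hence $E$ is null. By (F2), the section $U^{\xi} = W^{g_{\beta}(\xi)}$ is null for almost all $\xi$. This says that $g_{\beta}$ avoids $D$.
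\end{proof}

Since $|Y| < \kappa$, the set $\bigcup \{W^y : y \in Y \setminus D\}$ is null. Choose $\beta \in C \setminus \gamma$ outside it. Then $N_{\beta} \setminus D$ is a member of $\Sigma$ disjoint from $Y$, so by (a) it is avoided by $g_{\beta}$. Together with Claim \ref{c48}, this shows that $g_{\beta}$ avoids $N_{\beta}$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t43}]
Let $\cal{J}$, $\Lambda$ and $\langle X_{\alpha} : \alpha < \kappa \rangle$ be as in Definition \ref{d41}. Apply Lemma \ref{l47} to the $\sigma$-algebra $\Lambda$ and the family $\cal{N} = \Lambda \cap (\cal{I} \ltimes \cal{J})$, and fix $\cal{N}(Y)$ for every $Y \in [\kappa \times X]^{< \kappa}$. Define $f$ by recursion. Given $f \res \alpha$, choose
$$f(\alpha) \in X_{\alpha} \setminus \bigcup \Big\{W_{\alpha} : W \in \bigcup_{\gamma \leq \alpha} \cal{N}(\hat{f}[\gamma]) \text{ and } W_{\alpha} \in \cal{J}\Big\}.$$
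This is possible because fewer than $\kappa$ members of $\cal{J}$ are being removed. For every $\gamma < \kappa$ and $W \in \cal{N}(\hat{f}[\gamma])$,
$$\hat{f}^{-1}[W] \subseteq \gamma \cup \{\alpha : W_{\alpha} \in \cal{J}^+\} \in \cal{I}.$$
By Lemma \ref{l46}, some $\hat{f}[\gamma]$ supports $\hat{f}$. Since $\hat{f}$ avoids every member of $\cal{N}(\hat{f}[\gamma])$, it avoids every member of $\cal{N}$.
\end{proof}

\section{Fremlin's problem}
\label{s5}

We use Theorem \ref{t43} to realize infinitely many independent samples from a total measure on one $\kappa$-additive probability space. The following fact is known.

\begin{fact}
\label{f51}
Suppose $m$ is an atomless $\kappa$-additive total measure on $\kappa$, $\cal{E}$ is a small $\sigma$-algebra on $\kappa$, and $t \in [0, 1]$. Then there is $T \subseteq \kappa$ such that $m(T \cap E) = t \, m(E)$ for every $E \in \cal{E}$.
\end{fact}

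Indeed, by the Gitik--Shelah theorem (\cite{GS1}, \cite[543E]{MT}), the restriction of $m$ to any positive set has Maharam type at least $\kappa^+$. So the measure algebra of $m$ is relatively atomless over the closed subalgebra determined by $\cal{E}$, and Maharam's lemma \cite[331B]{MT} provides $T$.

The proof of the next lemma is a form of rejection sampling.

\begin{lem}
\label{l52}
Let $m$ be an atomless $\kappa$-additive total measure on $\kappa$ and let $\nu$ be a $\kappa$-additive total measure on $X$. Suppose $\cal{E}$ and $\Sigma$ are small $\sigma$-algebras on $\kappa$ and $X$ respectively. Then there is $f : \kappa \to X$ such that for all $E \in \cal{E}$ and $A \in \Sigma$,
$$m(E \cap f^{-1}[A]) = m(E) \, \nu(A).$$
\end{lem}

\begin{proof}
Let $\cal{I}$ and $\cal{J}$ be the null ideals of $m$ and $\nu$. Let $\pi$ be the product of $m \res \cal{E}$ and $\nu \res \Sigma$ on the small $\sigma$-algebra $\Lambda = \cal{E} \otimes \Sigma$. By Fubini's theorem, the $\pi$-null members of $\Lambda$ belong to $\cal{I} \ltimes \cal{J}$.

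For a partial function $f$ from $\kappa$ to $X$, define a measure $\pi_f$ on $\Lambda$ by $\pi_f(W) = m(\hat{f}^{-1}[W])$. Call $f$ admissible iff $\pi_f \leq \pi$. The empty function is admissible, and so is the union of any countable chain of admissible functions. As there is no strictly increasing $\omega_1$-sequence of reals, we can fix an admissible $f$ that has no admissible extension with a domain of larger measure. Put $R = \kappa \setminus \dom(f)$. It suffices to show that $m(R) = 0$. For then $\pi_f \leq \pi$ are both probability measures, so they are equal, and any total extension of $f$ is as required.

Suppose $m(R) > 0$. Put $\tau = \pi - \pi_f$ and note that $\tau(E \times X) = m(E \cap R)$ for $E \in \cal{E}$. Let $u$ be a $\Lambda$-measurable density of $\tau$ with respect to $\pi$, and let $P \in \Lambda$ be the set where $u > 0$. The set $E_0 = \{\alpha : \nu(P_{\alpha}) = 0\}$ is in $\cal{E}$ and $\pi(P \cap (E_0 \times X)) = 0$. Hence $m(E_0 \cap R) = \tau(E_0 \times X) = 0$. So $R_1 = R \setminus E_0$ has positive measure.

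By Lemma \ref{l44}(a) and Theorem \ref{t43}, $\cal{I}$ has the selection property. Use it with $X_{\alpha} = P_{\alpha}$ for $\alpha \in R_1$ and $X_{\alpha} = X$ otherwise, and restrict the resulting function to $R_1$. We get $g : R_1 \to X$ such that $\rng(\hat{g}) \subseteq P$ and $\pi_g \ll \pi$. In fact, $\pi_g \ll \tau$. For if $\tau(W) = 0$, then $\pi(W \cap P) = 0$ and hence $\pi_g(W) = \pi_g(W \cap P) = 0$.

Let $v$ be a $\Lambda$-measurable density of $\pi_g$ with respect to $\tau$. Choose $k \geq 1$ such that the set $Q$ where $v \leq k$ satisfies $\pi_g(Q) > 0$. Put $R_2 = \hat{g}^{-1}[Q]$ and $h = g \res R_2$. Then $m(R_2) > 0$ and $\pi_h \leq k \tau$.

The sets $\hat{h}^{-1}[W]$, for $W \in \Lambda$, all lie in one small $\sigma$-algebra on $\kappa$. Apply Fact \ref{f51} to this $\sigma$-algebra with $t = 1/k$ to get $T$. Then
$$\pi_{h \res T} = \pi_h / k \leq \tau.$$
So $f \cup (h \res T)$ is admissible and its domain has measure $m(\dom(f)) + m(R_2)/k$. This contradicts the choice of $f$.
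\end{proof}

\begin{thm}
\label{t53}
Let $\nu$ be a total measure on $X$ whose additivity $\kappa$ is not a measurable cardinal. Then $X^{\omega}$ is not the union of fewer than $\kappa$ sets that are null for the product measure $\nu^{\omega}$.
\end{thm}

\begin{proof}
Fix $\rho : X_0 \to \kappa$ with null fibers where $\nu(X_0) > 0$. Then $m(E) = \nu(\rho^{-1}[E]) / \nu(X_0)$ defines a $\kappa$-additive total measure on $\kappa$. It is atomless because $\kappa$ is not measurable.

Let $\cal{N}$ be a family of fewer than $\kappa$ many $\nu^{\omega}$-null sets. After enlarging them, we may assume that they belong to the product $\sigma$-algebra. Each of them is then obtained from countably many subsets of $X$. So there is a small $\sigma$-algebra $\Sigma$ on $X$ with $\cal{N} \subseteq \bigotimes_{n < \omega} \Sigma$.

Choose $f_n : \kappa \to X$ by recursion on $n$, applying Lemma \ref{l52} to $\Sigma$ and the small $\sigma$-algebra generated by $\{f_k^{-1}[A] : k < n, \ A \in \Sigma\}$. As maps into $(X, \Sigma)$, the $f_n$'s are independent and each has distribution $\nu \res \Sigma$. Hence $F(\alpha) = \langle f_n(\alpha) : n < \omega \rangle$ satisfies $m(F^{-1}[W]) = \nu^{\omega}(W)$ for all $W \in \bigotimes_{n < \omega} \Sigma$. As $m$ is $\kappa$-additive, $F(\alpha) \notin \bigcup \cal{N}$ for almost all $\alpha$.
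\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
By the strong law of large numbers, for each $A \subseteq X$, $\nu^{\omega}$-almost every sequence visits $A$ with limiting frequency $\nu(A)$. So if $\kappa$ is not measurable, we are done by Theorem \ref{t53}.

Suppose $\kappa$ is measurable. Call two points of $X$ equivalent iff they belong to the same members of $\cal{F}$. There are at most $2^{|\cal{F}|} < \kappa$ classes, so the countably many classes of positive measure have total measure one. Choose a sequence that visits each of these classes $K$ with frequency $\nu(K)$. Every $A \in \cal{F}$ is a union of classes, so it is visited with lower frequency at least $\nu(A)$. The same holds for $X \setminus A$, and the result follows.
\end{proof}

\section{Ideals with Cohen quotients}
\label{s6}

The following lemma takes the place of Lemma \ref{l52}.

\begin{lem}
\label{l61}
Let $\cal{I}$ and $\cal{J}$ be $\omega_1$-saturated $\kappa$-complete ideals on $\kappa$ and $X$ respectively, and assume that $\cal{I}$ has the selection property. Suppose $\cal{D} \in [\cal{I}^+]^{< \kappa}$ and $\cal{F} \in [\cal{J}^+]^{< \kappa}$. Then there is a countable set $G$ of functions from $\kappa$ to $X$ such that for all $E \in \cal{D}$ and $A \in \cal{F}$, some $f \in G$ satisfies $E \cap f^{-1}[A] \in \cal{I}^+$.
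\end{lem}

\begin{proof}
Let $\Lambda$ be the $\sigma$-algebra on $\kappa \times X$ generated by $\{E \times A : E \in \cal{D}, A \in \cal{F}\}$. Put $\cal{K} = \cal{I} \ltimes \cal{J}$. By Lemma \ref{l21}(2), $\cal{K}$ is $\omega_1$-saturated. Say that $f : \kappa \to X$ captures $S \in \Lambda \setminus \cal{K}$ iff $\hat{f}$ avoids no subset of $S$ that belongs to $\Lambda \setminus \cal{K}$.

We first show that every $P \in \Lambda \setminus \cal{K}$ has a subset captured by some function. By the selection property, there is $f$ such that $\hat{f}$ avoids all members of $\Lambda \cap \cal{K}$ and $f(\alpha) \in P_{\alpha}$ whenever $P_{\alpha} \in \cal{J}^+$. So $\hat{f}$ does not avoid $P$. Let $U$ be the union of a maximal disjoint family of members of $\Lambda \setminus \cal{K}$ avoided by $\hat{f}$. This family is countable, so $U \in \Lambda$ and $\hat{f}$ avoids $U$. Hence $\hat{f}$ does not avoid $P \setminus U$, and therefore $P \setminus U \notin \cal{K}$. By maximality, $f$ captures $P \setminus U$.

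Now let $\cal{S}$ be a maximal disjoint family of captured sets and choose $f_S$ capturing $S$ for each $S \in \cal{S}$. Then $\cal{S}$ is countable and the complement of its union is in $\cal{K}$. If $E \in \cal{D}$ and $A \in \cal{F}$, then $(E \times A) \cap S \notin \cal{K}$ for some $S \in \cal{S}$, and so $\hat{f}_S$ does not avoid $E \times A$. Thus $G = \{f_S : S \in \cal{S}\}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14}(2)]
View $\cal{P}(X)/\cal{J}$ as a complete subalgebra of $\bb{C}_{\lambda}$. In particular, $\cal{J}$ is $\omega_1$-saturated. Put $\kappa = \add(\cal{J})$ and let $\cal{I}$ be the projection of $\cal{J}$ along $\rho : X_0 \to \kappa$. The part of $\bb{C}_{\lambda}$ below $[X_0]$ is isomorphic to $\bb{C}_{\lambda}$. So $E \mapsto [\rho^{-1}[E]]$ induces a $\sigma$-homomorphism $\phi : \cal{P}(\kappa) \to \bb{C}_{\lambda}$ with kernel $\cal{I}$. By Lemma \ref{l44}(b) and Theorem \ref{t43}, $\cal{I}$ has the selection property.

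By the ccc, $\rng(\phi)$ is a complete subalgebra of $\bb{C}_{\lambda}$. For $p \in \Fn(\lambda)$, choose $E_p \in \cal{I}^+$ such that $\phi(E_p)$ is the least member of $\rng(\phi)$ above $p$. Then $\phi(E)$ is compatible with $p$ iff $E \cap E_p \in \cal{I}^+$.

Let $\cal{F} \in [\cal{J}^+]^{< \kappa}$. Starting with $R_0 = \emptyset$, construct $R_n \in [\lambda]^{< \kappa}$ and $G_n$ as follows.
\begin{itemize}
\item[(a)] $G_n$ is given by Lemma \ref{l61} for $\cal{D} = \{E_p : p \in \Fn(R_n)\}$ and $\cal{F}$.
\item[(b)] $R_{n+1} \supseteq R_n$ contains a countable support of $\phi(f^{-1}[A])$ for all $f \in G_n$ and $A \in \cal{F}$.
\end{itemize}
Put $G = \bigcup_n G_n$. We claim that for each $A \in \cal{F}$, the set $\{\phi(f^{-1}[A]) : f \in G\}$ is predense. Given $p \in \Fn(\lambda)$, choose $n$ such that $p \res R_{n+1} = p \res R_n$. By (a), there is $f \in G_n$ for which $\phi(f^{-1}[A])$ is compatible with $p \res R_n$. Since $\phi(f^{-1}[A])$ is supported in $R_{n+1}$, it is compatible with $p$.

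As $G$ is countable, it follows that $\bigcup_{f \in G} f^{-1}[A]$ has null complement for each $A \in \cal{F}$. By $\kappa$-completeness, some $\alpha < \kappa$ lies in all of these unions. The countable set $\{f(\alpha) : f \in G\}$ then meets each $A \in \cal{F}$.
\end{proof}

\section{Ideals of additivity $\cont$}
\label{s7}

When the additivity is $\cont$, counting arguments can replace the Fubini property. The conclusion of Clause (1) below is called $\omega_2$-supersaturation in \cite{KR2}. It was proved in Theorem 2.15 of that paper for the ideal generated by a normal prime ideal in a ccc extension. By the last theorem of \cite{KR2}, $\aleph_1$ cannot be replaced by $\aleph_0$ in Clause (1).

\begin{thm}
\label{t71}
Let $\cal{J}$ be an $\omega_1$-saturated ideal on $X$ with $\add(\cal{J}) = \cont$.
\begin{itemize}
\item[(1)] For every $\cal{F} \in [\cal{J}^+]^{< \cont}$, some set of size $\leq \aleph_1$ meets each member of $\cal{F}$.
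\item[(2)] If $\cal{P}(X)/\cal{J}$ is $\sigma$-finite-cc, then $\cal{J}$ is supersaturated.
\end{itemize}
\end{thm}

\begin{proof}
Put $\kappa = \cont$ and let $\cal{I}$ be a projection of $\cal{J}$.

(1) Every small $\sigma$-algebra has size at most $\cont^{\aleph_0} = \kappa$. So $\cal{I}$ has the selection property: list the sets to be avoided as $\langle W(\xi) : \xi < \kappa \rangle$, and choose $f(\alpha) \in X_{\alpha}$ outside every null section $W(\xi)_{\alpha}$ with $\xi \leq \alpha$.

Using Lemma \ref{l61}, recursively choose countable sets $G_{\xi}$ of functions from $\kappa$ to $X$, for $\xi < \omega_1$, with the following property. For each $A \in \cal{F}$, if
$$E_{A, \xi} = \kappa \setminus \bigcup \{f^{-1}[A] : f \in G_{\eta}, \ \eta < \xi\}$$
is positive, then so is $E_{A, \xi} \setminus E_{A, \xi + 1}$. By $\omega_1$-saturation, for each $A$ there is $\xi(A) < \omega_1$ with $E_{A, \xi(A)} \in \cal{I}$. Choose $\alpha$ outside all of these null sets. Then $\{f(\alpha) : f \in G_{\xi}, \ \xi < \omega_1\}$ is as required.

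(2) We verify $(\star)_{\kappa}$ by an argument in the style of the Erd\H{o}s--Rado theorem. By hypothesis, we can write $\cal{I}^+ = \bigcup_n P_n$ where no $P_n$ contains infinitely many pairwise disjoint sets. Suppose $\omega \leq \theta < \kappa$ and $Z_{\alpha} \subseteq \theta$ for $\alpha < \kappa$. Since $\cont$ carries an $\omega_1$-saturated $\cont$-complete ideal, a theorem of Prikry (\cite{Pr}, see also \cite[\S 542]{MT}) gives $2^{\theta} = \kappa$.

Fix functions $f_{\xi} : \kappa \to \kappa$, for $\xi < \kappa^+$, that are strictly increasing in $\xi$ modulo bounded sets. Put $B_{i, \xi} = \{\alpha : i \in Z_{f_{\xi}(\alpha)}\}$. For finite $u \subseteq \kappa^+$ and $\xi < \kappa^+$, let
$$t(u, \xi) = \Big\{(i, n) \in \theta \times \omega : B_{i, \xi} \setminus \bigcup_{\eta \in u} B_{i, \eta} \text{ has a subset in } P_n\Big\}.$$
The function $t$ takes at most $\kappa$ values. So there is $\delta < \kappa^+$ such that for each finite $u \subseteq \delta$, every value of $t(u, \cdot)$ is attained below $\delta$. Recursively choose $\xi_k < \delta$ with $t(u_k, \xi_k) = t(u_k, \delta)$, where $u_k = \{\xi_l : l < k\}$.

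For each $i < \theta$, the set $B_{i, \delta} \setminus \bigcup_k B_{i, \xi_k}$ is null. For if it belonged to $P_n$, then $(i, n) \in t(u_k, \xi_k)$ for all $k$, and this would give infinitely many pairwise disjoint members of $P_n$. Choose $\alpha$ outside these null sets such that $f_{\xi_k}(\alpha) < f_{\delta}(\alpha)$ for all $k$. Then $Z_{f_{\delta}(\alpha)} \subseteq \bigcup_k Z_{f_{\xi_k}(\alpha)}$. So $(\star)_{\kappa}$ holds and Theorem \ref{t23}(2) applies.
\end{proof}

Both conclusions are trivial if $\add(\cal{J}) > \cont$, since then $\add(\cal{J})$ is measurable. We have not been able to settle the case $\add(\cal{J}) < \cont$, which leaves the following questions.

\begin{itemize}
\item[(1)] Is every $\omega_1$-saturated ideal $\omega_2$-supersaturated?
\item[(2)] Is every ideal with a $\sigma$-finite-cc quotient supersaturated?
\end{itemize}

\end{document}
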